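\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inftheorem}{Informal Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\epsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\wt}{\widetilde}
\renewcommand{\vec}{\bm}

\title{Short proofs for testing the incentive compatibility\\
of single-parameter mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Milionis and Pires showed that $\wt\Theta(n/\eps)$ queries are necessary and
sufficient to test whether an $n$-player single-parameter mechanism is incentive
compatible or $\eps$-far from it, with or without prices. We give short,
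self-contained proofs of both bounds. Our tester compares each bid in a sampled
profile with its ancestors in a binary search tree. To analyze it, we put the
outcomes that pass these comparisons on a menu and let every bid take its
favorite. For bids in $\{0,\dots,m\}$, the tester makes $O(n\log(m+1)/\eps)$
non-adaptive queries, needs no conditional samples, and does constant arithmetic
work per query. This closes a computational gap that Milionis and Pires left
open. Our lower bound comes from counting the edges of a forest, and loses no
logarithmic factor when $\eps\ge 2^{-n/2}$.
\end{abstract}

\section{Introduction}

A bidder who sees an auction only as a black box may want evidence that honest
bidding is in her interest. Milionis and Pires~\cite{MP} formulated this as a
property testing problem: after running the mechanism on a few bid profiles, one
must accept it if it is truthful, and reject it if every truthful mechanism
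differs from it on at least an $\eps$ fraction of the profiles. They determined
the query complexity up to logarithmic factors.

Prices account for the hardest part of their argument. To show that a mechanism
which usually passes a test is nearly truthful, one has to repair it, and a
change to one allocation appears to affect the prices at all higher bids. This
leads us to ask:

\begin{question}
Can allocations and prices be tested together as simply as one tests that a
list is sorted?
\end{question}

We show that they can, and we also shorten the proof of the matching lower bound.

\subsection{Description of the Setting}

Each of $n$ players submits a bid in $\{0,\dots,m\}$, receives an allocation in
$\{0,\dots,d\}$, and pays a real price in $[0,dm]$. A player of value $t$ who
receives $y$ and pays $z$ has utility $ty-z$. A mechanism is
\emph{dominant-strategy incentive compatible} (DSIC) if bidding one's value
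always maximizes utility; prices are normalized so that a bid of zero pays
nothing. The allocation rules that admit such prices are the
\emph{coordinate-wise monotone} ones, in which no player receives less by raising
her own bid~\cite{Mye}. There are thus two properties to test, according to
whether or not the black box reports prices.

\subsection{Main Contributions}

We recover the four main theorems of~\cite{MP}, one lower bound and three upper
bounds, from the following two statements. The formal versions are
Theorems~\ref{thm:lb}, \ref{thm:cm} and~\ref{thm:dsic}.

\begin{inftheorem}
For $2^{-n}\le\eps\le0.01$, testing either property takes
$\Omega\big((n+1-\log_2(1/\eps))/\eps\big)$ queries, even with adaptivity and
two-sided error.
\end{inftheorem}

This implies the bound $\Omega\big(n/(\eps\log(n/\eps))\big)$ proved
in~\cite{MP} for the same range of $\eps$.

\begin{inftheorem}
Both properties have one-sided non-adaptive testers with $O(n\log(m+1)/\eps)$
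queries and running time $\wt O(n^2/\eps)$. Distance may be measured under any
unknown distribution, from which the testers draw $O(1/\eps)$ ordinary samples.
\end{inftheorem}

For coordinate-wise monotonicity, \cite{MP} obtains this query bound under the
uniform distribution. For DSIC, it gives two testers that use conditional
samples. One makes $\wt O(n\min\{m,d\}/\eps)$ queries in time
$\wt O(n^2d/\eps)$. The other makes $O((n/\eps)\log(m)\log^2(2n/\eps))$ queries
in time $\wt O(n^2/\eps)+\wt O(n/\eps)\,d^{O(m)}$. Our tester meets the bounds of
both at once, which answers the first open question of~\cite{MP}.

\subsection{Techniques}

\subsubsection{Lower bounds.}
We keep the monotone instances of~\cite{MP}, in which each player's allocation is
a random function of the other players' bids. In~\cite{MP}, violations are
scattered over random edges of the hypercube, and the analysis uses an
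edge-isoperimetric inequality, a Chernoff bound, and two processes that answer
queries online. We put all violations in one direction inside one block of
density about $\eps$. There are roughly $n/\eps$ such hiding places, and $q$
queries can inspect at most $q$ of them. The last fact is the counting argument
of Chockler and Gutfreund~\cite{CG}, which \cite{MP} uses for its one-sided
warm-up, applied here to all blocks at once.

\subsubsection{Upper bounds.}
Fix a player and the bids of the others. Call two of her values
\emph{compatible} if neither prefers the outcome of the other. Compatibility is
transitive along increasing values, so the values that are compatible with their
ancestors in a search tree are all compatible with one another. Offer their
outcomes as a menu. Each of them is content to keep its own outcome, and every
other value takes the item it likes best. The result is truthful, and no price
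has to be computed. This replaces the tree of sets of DSIC functions
in~\cite{MP}, along with its gluing argument and its linear programs.

We also check all $n$ players at each sampled profile. A profile that passes is
left untouched by the repair, so the rejection probability is at least the
distance. This removes the need for dimension reduction, conditional
distributions, and the work investment strategy used in~\cite{MP}.

\subsection{Related Work}

The closest work is~\cite{MP}, from which we take the model and the
decomposition into lines; we know of no other proof of its theorems. Earlier,
Mu'alem~\cite{Mua} studied testing a monotonicity condition required for
truthfulness; see also the discussion by Br\^anzei and Procaccia~\cite{BP}.

Testing sortedness by binary search, with an analysis through common ancestors,
is due to Erg\"un et al.~\cite{EKKRV}. Halevy and Kushilevitz~\cite{HK} treated
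unknown distributions, and Chakrabarty et al.~\cite{CDJS} developed testers based
on general search trees. Jha and Raskhodnikova~\cite{JR}, building on
transitive-closure spanners~\cite{BGJRW}, singled out transitivity and
extendability as what such testers need. Our upper bound follows their template.
Ben-Eliezer~\cite{Ben} tests arbitrary local properties of a line by a different
route, with an expensive inference step similar in spirit to that of~\cite{MP}.

The economic ingredients are classical as well. It is well known that local
incentive constraints imply global ones in single-parameter domains; see
Carroll~\cite{Car} for a general treatment. The description of truthful
mechanisms as choices from a menu is the \emph{taxation
principle}~\cite{Ham,Roc}. Our observation is that these two facts are exactly the
transitivity and extendability that the template asks for. Everything we use is
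proved below.

\section{Preliminaries and Definitions}

Let $n,m,d$ be positive integers, and write $[n]=\{1,\dots,n\}$ and
$[0:m]=\{0,\dots,m\}$. An \emph{allocation rule} is a function
$\vec x:[0:m]^n\to[0:d]^n$. A \emph{mechanism} is a pair $\vec a=(\vec x,\vec p)$
with $\vec p:[0:m]^n\to[0,dm]^n$. We write $(t,\vec b_{-i})$ for the profile
$\vec b$ with its $i$-th bid replaced by $t$.

\begin{definition}[Lines]
The \emph{$i$-line} through $\vec b$ is the set
$\{(t,\vec b_{-i}):t\in[0:m]\}$. When a line is fixed, we write
\[
x(t)=\vec x(t,\vec b_{-i})_i,\qquad p(t)=\vec p(t,\vec b_{-i})_i,\qquad
a(t)=(x(t),p(t)).
\]
\end{definition}

The $i$-th output at $\vec b$ appears in the functions of exactly one line, the
$i$-line through $\vec b$. Hence the functions on different lines can be
prescribed independently.

\begin{definition}[The two properties]\label{def:props}
An allocation rule is \emph{coordinate-wise monotone} if $x$ is non-decreasing on
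every line. A function $a=(x,p):[0:m]\to[0:d]\times[0,dm]$ is \emph{DSIC} if
$p(0)=0$ and
\begin{equation}\label{eq:ic}
t\,x(t)-p(t)\ \ge\ t\,x(s)-p(s)
\end{equation}
for all $s,t\in[0:m]$. A mechanism is DSIC if $a$ is DSIC on every line.
\end{definition}

In~\cite{MP}, DSIC is expressed through a payment formula.
Appendix~\ref{app:equiv} contains the routine check that the definitions agree.

\begin{definition}[Distance and testers]
Let $\calD$ be a distribution on $[0:m]^n$. A function $f$ is \emph{$\eps$-far}
from a property under $\calD$ if
$\Pr_{\vec b\sim\calD}[f(\vec b)\ne g(\vec b)]\ge\eps$ for every $g$ with the
property. An \emph{$\eps$-tester} may sample profiles from $\calD$ and query $f$
at any profile, learning the whole output there. It must accept functions with
the property, and reject $\eps$-far functions, each with probability at least
$2/3$. It is \emph{one-sided} if it never rejects a function with the property,
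and \emph{non-adaptive} if its queries do not depend on earlier answers.
\end{definition}

\section{Main Results}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lb}
Let $m,d\ge1$, let $2^{-n}\le\eps\le0.01$, and put $\lambda=\log_2(1/\eps)$.
Under the uniform distribution, every $\eps$-tester for coordinate-wise
monotonicity or for DSIC, even an adaptive one with two-sided error, makes
$\Omega((n+1-\lambda)/\eps)$ queries.
\end{theorem}

Since $1\le\lambda\le n$, we have $\lambda(n+1-\lambda)\ge n$. So the bound is
always $\Omega(n/(\eps\log(1/\eps)))$, and it is $\Omega(n/\eps)$ when
$\eps\ge2^{-n/2}$.

Let $k$ be the integer with $2^k\le 1/(12\eps)<2^{k+1}$, so that
$0\le k\le\lambda-1$. Split $[0:m]^k$ as evenly as possible into $2^k$ parts, and
group the profiles into $2^k$ \emph{blocks} according to the part that contains
their first $k$ bids. (For $m=1$ the blocks are subcubes.) Every block has
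density at least $2^{-k-1}\ge6\eps$. For $j>k$, each $j$-line lies in a single
block $B$, and we give it the \emph{color} $(B,j)$. The number of colors is
\[
N=2^k(n-k)\ \ge\ \frac{n+1-\lambda}{24\,\eps}.
\]
A set $Q$ of profiles \emph{exposes} a color if some line of that color contains
two points of $Q$.

\begin{lemma}\label{lem:forest}
A set $Q$ exposes at most $|Q|$ colors.
\end{lemma}

\begin{proof}
For each exposed color, join one pair of points of $Q$ that exposes it. Suppose
that the resulting graph has a cycle. No edge changes the first $k$ bids, so the
cycle stays in one block. Its edges have distinct colors, and hence distinct
directions. Then some bid changes exactly once around the cycle, which is
impossible. So the graph is a forest and has at most $|Q|$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Give every line $L$ an independent uniform bit $r_L$, and let $\vec x$ be the
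allocation rule whose function on $L$ is the constant $r_L$. This rule is
coordinate-wise monotone. For a color $c=(B,j)$, obtain $\vec x^c$ from $\vec x$
by flipping the $j$-th output bit at every $\vec b\in B$ with $b_j>m/2$.

On a line of color $c$ with $r_L=1$, the rule $\vec x^c$ reads
$1,\dots,1,0,\dots,0$. To make it non-decreasing one must change all the ones or
all the zeros, and so at least a third of the line. The lines of color $c$
partition $B$. By symmetry, with probability at least $1/2$, at least half of
them have $r_L=1$. In that case $\vec x^c$ is $\eps$-far from coordinate-wise
monotone, because $6\eps\cdot\frac12\cdot\frac13=\eps$.

Let $\calA$ be a $q$-query tester. At the cost of a constant factor in $q$, we
may assume that it errs with probability at most $1/10$. Then it accepts
$\vec x^c$ with probability at most $1-\frac12\cdot\frac9{10}=\frac{11}{20}$.

If a fixed set $Q$ does not expose $c$, then $\vec x|_Q$ and $\vec x^c|_Q$ have
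the same distribution, since each flipped entry is a uniform bit $r_L$ that
occurs nowhere else in $\vec x|_Q$. Once its coins are fixed, $\calA$ is a
decision tree, and a leaf is reached exactly when the input takes prescribed
values on that leaf's query set. So each leaf whose query set does not expose $c$
is reached with the same probability on $\vec x$ as on $\vec x^c$. Summing over
the accepting leaves of this kind and averaging over the coins gives
\[
\tfrac{11}{20}\ \ge\ \Pr[\calA\text{ accepts }\vec x^c]
\ \ge\ \tfrac9{10}-\Pr[\text{the queries of $\calA$ on $\vec x$ expose }c].
\]
Thus the run on $\vec x$ exposes each color with probability at least $7/20$.
Summing over the colors, Lemma~\ref{lem:forest} yields $q\ge7N/20$.

For DSIC, set all prices to zero. The mechanism $(\vec x,\vec 0)$ is DSIC, since
it is constant on every line. The allocation rule of any DSIC mechanism is
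coordinate-wise monotone (see \eqref{eq:compat} below), so $(\vec x^c,\vec 0)$ is
$\eps$-far whenever $\vec x^c$ is. The same argument applies.
\end{proof}

\subsection{Testing coordinate-wise monotonicity}

Fix the balanced binary search tree on $[0:m]$ obtained by repeatedly splitting
at a median. Let $H(t)$ be the set of nodes on the path from the root to $t$,
including $t$. Then $|H(t)|\le\ell:=\lceil\log_2(m+2)\rceil$. For $s\le t$, the
lowest common ancestor $h$ of $s$ and $t$ satisfies
\begin{equation}\label{eq:lca}
h\in H(s)\cap H(t)\qquad\text{and}\qquad s\le h\le t.
\end{equation}

\begin{theorem}\label{thm:cm}
For every $0<\eps\le1$, coordinate-wise monotonicity has a one-sided non-adaptive
$\eps$-tester that works under every distribution $\calD$, draws
$\lceil2/\eps\rceil$ samples, and makes at most $n\ell\lceil2/\eps\rceil$
queries.
\end{theorem}

Call a bid $t$ \emph{good} on a line if $(t-h)(x(t)-x(h))\ge0$ for all
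$h\in H(t)$.

\begin{algo}\label{alg}
Repeat the following round $\lceil2/\eps\rceil$ times, and accept if no round
rejects.
\begin{enumerate}
\item Draw $\vec b\sim\calD$.
\item Query $(h,\vec b_{-i})$ for every $i\in[n]$ and every $h\in H(b_i)$.
\item Reject if, for some $i$, the bid $b_i$ is not good on the $i$-line through
$\vec b$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:cm}
If $x$ is non-decreasing, then every bid is good. For every $x$, some
non-decreasing $x':[0:m]\to[0:d]$ agrees with $x$ at all good bids.
\end{lemma}

\begin{proof}
The first claim is immediate. If $s\le t$ are good, then \eqref{eq:lca} gives
$x(s)\le x(h)\le x(t)$. So we can take
$x'(t)=\max\big(\{0\}\cup\{x(s):s\le t,\ s\text{ good}\}\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
Algorithm~\ref{alg} is non-adaptive and has the stated costs. By the first part
of Lemma~\ref{lem:cm}, it is one-sided. Given any input, replace its function on
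each line by the one from the second part of the lemma. The result has the
property, and it agrees with the input at every profile $\vec b$ for which a
round does not reject. So if the input is $\eps$-far, each round rejects with
probability at least $\eps$, and the algorithm accepts with probability at most
$(1-\eps)^{2/\eps}\le e^{-2}<1/3$.
\end{proof}

\subsection{Testing mechanisms}

To handle prices, we change only the meaning of ``good.''

\begin{theorem}\label{thm:dsic}
For every $0<\eps\le1$, DSIC has a one-sided non-adaptive $\eps$-tester that
works under every distribution $\calD$, draws $\lceil2/\eps\rceil$ samples, and
makes at most $n\ell\lceil2/\eps\rceil$ queries. It performs $O(n\ell/\eps)$
arithmetic operations and comparisons.
\end{theorem}

In the cost model of~\cite{MP}, exact arithmetic has unit cost and each query or
sample costs $\wt O(n)$. The running time is then $\wt O(n^2/\eps)$.

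Fix a line. Two bids $s\le t$ are \emph{compatible} if \eqref{eq:ic} holds both
as written and with $s$ and $t$ exchanged, that is, if
\begin{equation}\label{eq:compat}
s\,\big(x(t)-x(s)\big)\ \le\ p(t)-p(s)\ \le\ t\,\big(x(t)-x(s)\big).
\end{equation}
When $s<t$, comparing the outer terms shows that $x(s)\le x(t)$.

\begin{lemma}[Transitivity]\label{lem:trans}
Let $s\le h\le t$. If $h$ is compatible with both $s$ and $t$, then $s$ and $t$
are compatible.
\end{lemma}

\begin{proof}
Both $\delta=x(h)-x(s)$ and $\delta'=x(t)-x(h)$ are non-negative. Adding the two
instances of \eqref{eq:compat} gives
\[
s(\delta+\delta')\ \le\ s\delta+h\delta'\ \le\ p(t)-p(s)\ \le\
h\delta+t\delta'\ \le\ t(\delta+\delta').\qedhere
\]
\end{proof}

Now call a bid $t$ \emph{good} if $t\,x(t)-p(t)\ge0$ and $t$ is compatible with
every $h\in H(t)$.

\begin{lemma}[Repair by a menu]\label{lem:menu}
If $a$ is DSIC, then every bid is good. For every $a$, some DSIC function
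$a':[0:m]\to[0:d]\times[0,dm]$ agrees with $a$ at all good bids.
\end{lemma}

\begin{proof}
If $a$ is DSIC, then all pairs are compatible and
$t\,x(t)-p(t)\ge t\,x(0)-p(0)\ge0$.

Now let $a$ be arbitrary. By \eqref{eq:lca} and Lemma~\ref{lem:trans}, any two
good bids are compatible. Form the menu
\[
M=\{(0,0)\}\cup\{a(s):s\text{ good}\}\ \subseteq\ [0:d]\times[0,dm],
\]
and for each $t\in[0:m]$ let $a'(t)$ be an item $(y,z)\in M$ that maximizes
$ty-z$. When $t$ is good, we choose $a'(t)=a(t)$. This is a maximizer: it is at
least as valuable to $t$ as $(0,0)$ by the definition of good, and as every other
item by compatibility.

Each $t$ weakly prefers $a'(t)$ to every $a'(s)$, since the latter is on the
menu. This is \eqref{eq:ic} for $a'$. Finally, the bid $0$ takes a cheapest item,
whose price is $0$. Hence $a'$ is DSIC.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dsic}]
Run Algorithm~\ref{alg} with the new notion of a good bid. Its queries determine
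whether each $b_i$ is good, using $O(1)$ operations per query. The proof of
Theorem~\ref{thm:cm} applies word for word, with Lemma~\ref{lem:menu} in place of
Lemma~\ref{lem:cm}.
\end{proof}

\section{Conclusion and Future Directions}

The same queries test a single-parameter mechanism with or without its prices,
under any distribution of bids, and near-optimal query complexity carries no
computational penalty. We leave two questions.
\begin{itemize}
\item For $2^{-n/2}\le\eps\le0.01$, our bounds differ by a factor of
$O(\log(m+1))$. Is this factor necessary when $d$ is large?
\item Milionis and Pires also ask whether $\log m$ can be replaced by $\log d$
when testing DSIC under an unknown distribution. Our argument does not settle
this.
\end{itemize}

\appendix
\section{Deferred Proof: the two definitions of DSIC agree}\label{app:equiv}

In~\cite{MP}, a line is DSIC when $x$ is non-decreasing and
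\[
p(t)=\sum_{j\ge1:\ t_j\le t}h_j\,\big(x(t_j)-x(t_{j-1})\big)
\qquad\text{for all }t\in[0:m].
\]
Here $t_0=0$, the bids $t_1<t_2<\cdots$ are those at which $x$ jumps, and each
$h_j$ is some number in $[t_j-1,t_j]$. Note that $x(t_{j-1})=x(t_j-1)$. Taking
successive differences, the condition is therefore equivalent to $p(0)=0$
together with
\[
\delta_t:=x(t)-x(t-1)\ge0\qquad\text{and}\qquad
(t-1)\,\delta_t\le p(t)-p(t-1)\le t\,\delta_t\qquad\text{for all }t\in[m].
\]
By \eqref{eq:compat}, this says exactly that $p(0)=0$ and consecutive bids are
compatible. By Lemma~\ref{lem:trans} and induction, consecutive bids are
compatible if and only if all pairs are, which is Definition~\ref{def:props}.
\qed

\end{document}
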